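\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ps}{\mathbf{p}}
\newcommand{\ms}{\mathbf{m}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Park}{\mathrm{Park}}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\GCD}{GCD}

\begin{document}

\title[Extending the action on parking functions]{Extending the action on parking functions: how far, and for which slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konvalinka, Sulzgruber and Tewari extended the permutation action of $S_n$ on parking functions to $S_{n+1}$. We find the maximal extension for every $n$; for $n\geq 4$ the action never extends to $S_{n+2}$. We then extend the action of $S_a$ on rational $(a,b)$-parking functions to $S_{a+1}$, subject to an obstruction that comes from writing $a+1$ as a sum of prime powers. The resulting criterion is exact for $b\geq (a+1)^{3/2}$, and exact up to a case of equality for large $a$ and $b\geq a(\log a)^2$.
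\end{abstract}

\maketitle

\section{Introduction}

Berget and Rhoades \cite{BR14} showed that the representation of $S_n$ on the set $\PF_n$ of parking functions is the restriction of a representation of $S_{n+1}$, and asked if the permutation action itself extends. Konvalinka and Tewari \cite{KT21} constructed such actions, and the main theorem of Konvalinka, Sulzgruber and Tewari \cite{KST21} realizes one on the lattice points of the trimmed permutahedron. These papers also treat the set $\PF_{a,b}$ of rational parking functions when $b$ divides $a+1$. Here $a$ and $b$ are coprime and $\PF_n=\PF_{n,n+1}$. Later work identified the action in \cite{KST21} with the Berget--Rhoades module \cite{RRT23}, and gave analogues for complete multigraphs \cite{KRT21}, complete bipartite graphs \cite{Woo26} and type $B$ \cite{ADLM26}.

\medskip

We ask how many letters can be added, and which pairs $(a,b)$ are possible. Say that $\PF_{a,b}$ \emph{extends to $S_{a+r}$} if some $S_{a+r}$-set restricts to $\PF_{a,b}$ as an $S_a$-set. For classical parking functions the answer is complete.

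\begin{theorem}\label{thm:classical}
The set $\PF_n$ extends to $S_{n+r}$ for all $r$ if $n\leq 2$, precisely for $r\leq 3$ if $n=3$, and precisely for $r\leq 1$ if $n\geq 4$.
\end{theorem}

In the rational case the answer is arithmetic. Throughout, powers of a prime have positive exponent. Call a partition $\lambda$ of $a+1$ \emph{critical of order $m\geq 1$} if its parts are $m$ powers of a prime $p\mid b$ and one power of a prime $q\nmid b$. Its \emph{weight} $\wt(\lambda)$ is the least positive integer $x$ with
\[
x\equiv 0 \pmod{p^m},\qquad x\equiv b^{m-1}\pmod q .
\]
If $b\mid a+1$, as in \cite{KST21}, there are no critical partitions. The following is our main result.

\begin{theorem}\label{thm:main}
Let $a$ and $b$ be coprime positive integers.
\begin{enumerate}
\item[(i)] If $\wt(\lambda)>b^m$ for some critical $\lambda$ of order $m$, then $\PF_{a,b}$ does not extend to $S_{a+1}$.
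\item[(ii)] Let $a$ exceed a certain absolute constant and let $b\geq a(\log a)^2$. If $\wt(\lambda)<b^m$ for all $m$ and all critical $\lambda$ of order $m$, then $\PF_{a,b}$ extends to $S_{a+1}$.
\item[(iii)] Let $b\geq (a+1)^{3/2}$. Then $\PF_{a,b}$ extends to $S_{a+1}$ if and only if every critical partition $(k,k')$ of order $1$ has weight at most $b$, and has weight less than $b$ in case $b$ is even and one of $k\pm1$, $k'\pm1$ is a power of $2$.
\end{enumerate}
\end{theorem}

A separate construction needs no lower bound on $b$. It contains the known case $b\mid a+1$, and it is optimal when $b$ is small.

\begin{theorem}\label{thm:primes}
If every prime factor of $b$ divides $a+1$ or exceeds $a$, then $\PF_{a,b}$ extends to $S_{a+1}$. For fixed $b$ and all sufficiently large $a$ coprime to $b$, the converse holds.
\end{theorem}

We draw two consequences. The second says that the classical case is the only Fuss--Catalan family in which an extension always exists.

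\begin{corollary}\label{cor:sharp}
If $a\geq 15$ and $b\geq (a+1)^2/4$, then $\PF_{a,b}$ extends to $S_{a+1}$. For any constant smaller than $1/4$ this fails for infinitely many $a$. For each $k\geq 2$ there are infinitely many $a$ such that $\PF_{a,ka+1}$ does not extend to $S_{a+1}$.
\end{corollary}

Section~\ref{sec:setup} turns the problem into a positivity question for symmetric functions. In the language of species we are looking for an antiderivative, and it is a classical observation that one always exists if negative multiplicities are allowed \cite{Joy85,Lab86}. Section~\ref{sec:obstruction} derives the obstructions by the standard device of counting fixed points modulo primes. Section~\ref{sec:construction} removes the negative multiplicities, working through partitions in order of length.

\section{The setup}\label{sec:setup}

Our conventions for symmetric functions follow \cite[Chapter 7]{St99}, except that we write $\ps_\lambda$ and $\ms_\lambda$ for power sums and monomial symmetric functions. We let $\Lambda$ be the ring of symmetric functions over $\bZ$, and put $(x)_j\coloneqq x(x-1)\cdots(x-j+1)$. The parts of a partition may be listed in any order.

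\subsection{The sets \texorpdfstring{$\PF_{a,b}$}{PF a,b} and their extensions}

For coprime $a$ and $b$, the set $\PF_{a,b}$ consists of the sequences of $a$ nonnegative integers whose increasing rearrangement satisfies $y_i\leq (i-1)b/a$. The group $S_a$ permutes coordinates, so all stabilizers are Young subgroups. A permutation with $\ell$ cycles has $b^{\ell-1}$ fixed points \cite[Section 3]{ALW16}. Equivalently, the Frobenius characteristic $\Park$ of $\PF_{a,b}$ satisfies
\begin{align}\label{eq:park}
\langle \Park,G\rangle=G(1^b)/b
\end{align}
for all $G$ of degree $a$. Since the $h_\lambda$ are linearly independent, any $S_a$-set with Young stabilizers and this character is isomorphic to $\PF_{a,b}$.

Restriction by one letter corresponds to the derivation $D=\ps_1^\perp$. It satisfies $Dh_k=h_{k-1}$, and $D\ps_k=0$ for $k\geq 2$.

Let $X$ be an extension of $\PF_{a,b}$ to $S_{a+r}$, and let $H$ be the stabilizer of a point. The transpositions in $H$ generate a normal subgroup $H_0$ conjugate to some Young subgroup $S_\lambda$. We call $\lambda$ the \emph{type} of the orbit.

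\begin{lemma}\label{lem:orbits}
An element of $H$ that preserves a block of $H_0$ of size at least $r$ lies in $H_0$. The restriction of the orbit to $S_a$ has characteristic $D^rh_\lambda/[H:H_0]$.
\end{lemma}
\begin{proof}
An element of $H$ fixing $r$ letters lies in a conjugate of $S_a$. This conjugate meets $H$ in a Young subgroup, so the element lies in $H_0$. The first claim follows after multiplying by an element of $H_0$. It also follows that the projection $S_{a+r}/H_0\to S_{a+r}/H$ preserves stabilizers in $S_a$. Hence each $S_a$-orbit of the target lies under $[H:H_0]$ isomorphic copies of itself.
\end{proof}

\subsection{The lattice \texorpdfstring{$\cL$}{L}}

Set $N\coloneqq a+1$. Let $m_i(\lambda)$ be the multiplicity of $i$ in $\lambda$, and let $g(\lambda)\coloneqq\GCD(m_1(\lambda),m_2(\lambda),\dots)$. Define $\cL$ to be the $\bZ$-span of the $h_\lambda/g(\lambda)$ for $\lambda\vdash N$.

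\begin{lemma}\label{lem:criterion}
The set $\PF_{a,b}$ extends to $S_N$ if and only if $DF=\Park$ for some $F\in\cL$ with nonnegative coefficients in the basis $h_\lambda$.
\end{lemma}
\begin{proof}
Given an extension, Lemma~\ref{lem:orbits} with $r=1$ shows that $H/H_0$ permutes the blocks freely. Its order therefore divides $g(\lambda)$, and we take $F$ to be the sum of $h_\lambda/[H:H_0]$ over all orbits.

Conversely, let $H$ be generated by $S_\lambda$ and an element of order $g(\lambda)$ that permutes the blocks in cycles of that length. Elements of $H\setminus S_\lambda$ fix no letter. So, as in Lemma~\ref{lem:orbits}, the restriction of $S_N/H$ has Young stabilizers and characteristic $Dh_\lambda/g(\lambda)$. A disjoint union of such orbits realizes $F$.
\end{proof}

For homogeneous $F=\sum c_\lambda h_\lambda$ with rational coefficients, put
\[
F[\lambda]\coloneqq c_\lambda\prod_i m_i(\lambda)!,\qquad \chi_F(\lambda)\coloneqq\langle F,\ps_\lambda\rangle .
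\]
Expanding $\ps_\lambda$ in the monomial basis gives
\begin{align}\label{eq:coarse}
\chi_F(\lambda)=\sum_\rho F[\rho],
\end{align}
where the sum has one term for each set partition of the $\ell(\lambda)$ parts of $\lambda$, and $\rho$ lists the block sums. Let $\mu^{(i)}$ be obtained from $\mu$ by adding $1$ to its $i$th part. By \eqref{eq:park} and the rule for expanding $\ps_1\ms_\mu$, the equation $DF=\Park$ says that
\begin{align}\label{eq:main}
F[\mu,1]+\sum_{i=1}^{\ell}F[\mu^{(i)}]=(b-1)_{\ell-1}\qquad\text{for all $\mu\vdash a$, where $\ell=\ell(\mu)$.}
\end{align}
We call such an $F\in\cL$ a \emph{solution}. Call $\lambda\vdash N$ \emph{pointed} if it has a part equal to $1$. By \eqref{eq:park}, every solution has $\chi_F(\lambda)=b^{\ell(\lambda)-2}$ for pointed $\lambda$.

\medskip

We shall modify solutions by the following elements of $\ker D$. First,
\[
\frac{\ps_N}{N}=\sum_{\lambda\vdash N}(-1)^{\ell(\lambda)-1}\frac{(\ell(\lambda)-1)!}{\prod_i m_i(\lambda)!}\,h_\lambda .
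\]
The fraction on the right becomes a multinomial coefficient when multiplied by any nonzero $m_i(\lambda)$, so
\begin{align}\label{eq:necklace}
\frac{(\ell(\lambda)-1)!}{\prod_i m_i(\lambda)!}\,h_\lambda\in\cL .
\end{align}
Thus $\ps_N/N\in\cL$. Adding it raises $\chi_F(N)$ by $1$ and changes no other value of $\chi_F$.

Second, for a prime $d\mid k$ the plethysm $h_{k/d}[\ps_d]=\sum_{\nu\vdash k/d}\ps_{d\nu}/z_\nu$ lies in $\Lambda\cap\ker D$. Its character takes the value $d^{\ell(\nu)}$ at $d\nu$ and vanishes elsewhere. For $k\geq2$, let $\pi(k)=q$ if $k$ is a power of the prime $q$, and let $\pi(k)=1$ otherwise. By B\'ezout's identity, some integer combination $u_k$ of the $h_{k/d}[\ps_d]$ satisfies
\[
u_k=\pi(k)h_k+\text{terms $h_\nu$ with $\ell(\nu)\geq 2$}.
\]

\subsection{Two explicit extensions}

\begin{proof}[Proof of the first half of Theorem~\ref{thm:primes}]
The product $\PF_{a,b}\times\PF_{a,b'}$ has Young stabilizers and the character of $\PF_{a,bb'}$, so the two are isomorphic. We may therefore assume that $b=p$ is prime.

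If $p\mid N$, we use the construction of \cite{KT21,KST21}: take the vectors in $(\bZ/p)^N$ with sum $0$, modulo constant vectors. Normalizing the last coordinate to $0$ identifies the restriction with the vectors in $(\bZ/p)^a$ with sum $0$. This set has Young stabilizers, and it has the right character because $p\nmid a$.

If $p>a$, then $\gamma_\ell\coloneqq\frac1p\big(\binom{p-1}{\ell-1}+(-1)^\ell\big)$ is a nonnegative integer for $1\leq \ell\leq N$. Define $F$ by $F[\lambda]=(\ell-1)!\,\gamma_\ell$, where $\ell=\ell(\lambda)$. Then $F\in\cL$ by \eqref{eq:necklace}, and \eqref{eq:main} holds since $\ell!\,(\gamma_{\ell+1}+\gamma_\ell)=(p-1)_{\ell-1}$.
\end{proof}

\section{The fixed-point obstructions}\label{sec:obstruction}

Let $X$ be an extension of $\PF_{a,b}$ to $S_{a+r}$, and let $f(\lambda)$ be the number of its points fixed by $S_\lambda$. If $\lambda$ has at least $r$ parts equal to $1$, then $f(\lambda)=b^{\ell(\lambda)-r-1}$. In particular, at most one point is fixed by all of $S_{a+r}$.

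\begin{lemma}\label{lem:congruence}
Let $\lambda=(k_1,\dots,k_m,\rho)$, where the $k_i$ are powers of a prime $p$ with sum at most $a$. For $I\subseteq\{1,\dots,m\}$, form $\lambda^I$ by replacing $k_i$ with $k_i$ ones for each $i\notin I$. Then
\[
\sum_I(-1)^{|I|}f(\lambda^I)\equiv 0\pmod{p^m}.
\]
In particular $f(k_1,\rho)\equiv f(1^{k_1},\rho)\pmod p$ when $m=1$.
\end{lemma}
\begin{proof}
The sum counts the points fixed by $S_\rho$ but by none of the factors $S_{k_i}$. These points are permuted by $C=C_1\times\cdots\times C_m$, where $C_i\subseteq S_{k_i}$ is generated by a $k_i$-cycle. Since $\sum k_i\leq a$, the stabilizer of such a point in $C$ is the intersection of $C$ with a Young subgroup containing no $S_{k_i}$. A Young subgroup contains each cycle of each of its elements. So the stabilizer is a product of proper subgroups of the $C_i$, and every $C$-orbit has size divisible by $p^m$.
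\end{proof}

\subsection{Adding two letters}

\begin{lemma}\label{lem:two}
Suppose $\PF_{a,b}$ extends to $S_{a+2}$. Let $q<a$ be a prime not dividing $b(b-1)$, and put $u\coloneqq f(q,a+2-q)$. Then
\[
bu\equiv 1\pmod q,\qquad 2u\leq b+1,\qquad 3(q+1)\leq b+2u .
\]
\end{lemma}
\begin{proof}
Put $j=a-q\geq1$. Lemma~\ref{lem:congruence} gives $u\equiv b^{q-2}$ modulo $q$. This is the first claim, and it forces $u\geq 2$. The lemma also shows that $f(q,j+1,1)$ and $f(q,j,2)$ are congruent to $b^{q-1}\equiv1$. Both are at least $u$, hence at least $q+1$.

Let $s$ and $t$ be the last two letters. Divide the others into blocks $Q$ and $J$ of sizes $q$ and $j$, so that $S_Q\times S_J$ fixes $b$ points. Among these, consider the three subsets fixed by $S_{J\cup\{s\}}$, by $S_{J\cup\{t\}}$, and by the transposition $(s\,t)$. Each has at least $q+1$ elements. Any two of them meet in the same set, namely the $u$ points fixed by $S_Q\times S_{J\cup\{s,t\}}$. Thus $b\geq 3(q+1)-2u$.

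Now take blocks $Q$ and $J$ of sizes $q-1$ and $j+1$. Among the $b$ points fixed by $S_Q\times S_J$, exactly $u$ are fixed by $S_{Q\cup\{s\}}\times S_{J\cup\{t\}}$, and exactly $u$ by $S_{Q\cup\{t\}}\times S_{J\cup\{s\}}$. These two groups generate $S_{a+2}$, so $2u-1\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
An extension to $S_{n+1}$ exists by \cite{KST21}, or by the first half of Theorem~\ref{thm:primes}. The set $\PF_1$ is a point, and $\PF_2$ is the restriction of the union of a point and $S_{2+r}/A_{2+r}$.

\medskip

Let $n\geq4$ and suppose $\PF_n$ extends to $S_{n+2}$. A prime $q$ with $2n/3<q<n$ does not divide $n(n+1)$, and Lemma~\ref{lem:two} gives $3(q+1)\leq 2n+3$, which is false. For $n\geq38$ such a prime exists, because there is a prime between $x$ and $6x/5$ for all $x\geq25$ \cite{Nag52}. The primes $3,5,7,11,13,19,23,31$ cover all $4\leq n\leq 37$ except $5$ and $11$. For $n=11$ take $q=7$. The first two conclusions of Lemma~\ref{lem:two} give $u=3$, and the third reads $24\leq 18$.

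For $n=5$ we record the coefficients of $(h_5,h_{41},h_{32},h_{311})$. For $\PF_5$ they are $(1,5,5,10)$. For $D^2h_\lambda$ they vanish if $\lambda_1\leq 2$, and are otherwise as follows.
\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
7&(1,0,0,0)&43&(0,1,3,0)&322&(0,0,2,2)\\
61&(2,1,0,0)&421&(0,3,2,2)&3211&(0,0,2,5)\\
52&(1,2,1,0)&4111&(0,6,0,6)&31111&(0,0,0,12)\\
511&(2,4,0,1)&331&(0,0,4,2)
\end{array}
\]
Each listed $\lambda$ other than $331$ has a unique largest block. By Lemma~\ref{lem:orbits}, an orbit of such a type contributes exactly the listed vector, and an orbit of type $331$ contributes a positive multiple of it. So the types $61$, $511$, $4111$ and $31111$ cannot occur, and $52$ and $43$ occur at most once each. The second coordinate then forces one orbit of type $52$, one of type $421$, and none of type $43$. This leaves $(0,0,2,8)$ for the types $331$, $322$ and $3211$. That is impossible, since for these types the last coordinate is at most $5/2$ times the third.

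\medskip

Finally let $n=3$, so that $\Park=h_3+3h_{21}+h_{111}$. The ten partitions of six letters into two triples form an $S_6$-set whose restriction has Young stabilizers and characteristic $h_3+3h_{21}$. Nonidentity elements of $\mathrm{PGL}_2(5)\subset S_6$ fix at most two letters, so $S_3$ acts freely on the six points of $S_6/\mathrm{PGL}_2(5)$. The union of these two sets extends $\PF_3$ to $S_6$. In an extension to $S_7$, the four points fixed by a transposition would be permuted by a copy of $A_5$, necessarily trivially. But a $3$-cycle fixes only one point.
\end{proof}

\subsection{Adding one letter}

From now on $r=1$. For a critical partition the prime $p$ is odd. Indeed, if $p=2$ then the parts have odd sum, while $a$ is odd because $b$ is even.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and of necessity in (iii)]
Let $\lambda=(k_1,\dots,k_m,k')$ be critical, with $k'$ a power of $q$. Apply Lemma~\ref{lem:congruence} to the powers of $p$. Every $\lambda^I$ other than $\lambda$ is pointed and has at least $m+2$ parts, so $p^m\mid f(\lambda)$. Applied to $k'$, the lemma gives $f(\lambda)\equiv b^{m+k'-2}\equiv b^{m-1}\pmod q$. Therefore
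\[
\wt(\lambda)\leq f(\lambda)\leq f(k_1,\dots,k_m,k'-1,1)=b^m ,
\]
which proves (i).

Suppose now that $\lambda=(k,k')$ has weight $b$. Then every point fixed by $S_k\times S_{k'-1}\times S_1$ is fixed by $S_k\times S_{k'}$. This applies to the unique point fixed by $S_a$, which is therefore fixed by $S_N$. It also applies to the points fixed by the copy of $S_{k+1}\times S_{k'-1}$ in which the last letter joins the first block, so these too are fixed by $S_N$. Hence $f(k+1,k'-1)=1$, and by symmetry $f(k-1,k'+1)=1$. If $b$ is even and one of $k\pm1,k'\pm1$ is a power of $2$, then Lemma~\ref{lem:congruence} makes one of these two numbers even, a contradiction.
\end{proof}

\begin{example}
For $(a,b)=(11,14)$ the partition $(7,5)$ has weight $21$, so there is no extension. For $(a,b)=(29,170)$ the partition $(17,13)$ has weight $170$, and $17-1$ is a power of $2$, so again there is none. For $(a,b)=(102,185)$ the partition $(37,37,29)$ has order $2$ and weight $26\cdot37^2>b^2$.
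\end{example}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:primes}]
Fix $b$ and a prime $p\mid b$. By Dirichlet's theorem, choose a prime $q>p2^b$ in each nonzero class modulo $p$. Suppose that $p\nmid N$ and that $N$ is large. Then $N=q+pi$ for one of the chosen primes $q$ and some $i>q$. Suppose that $F=\sum c_\lambda h_\lambda$ is a nonnegative solution, and put
\[
x\coloneqq\langle F,\ps_q\ms_{(i^p)}\rangle=c_{(q,i^p)}+c_{(q+i,i^{p-1})}.
\]
Both partitions have $g=1$, so $x$ is an integer. By \eqref{eq:main} we have $0\leq x\leq\binom{b-1}{p}+\binom{b-1}{p-1}\leq 2^b$.

Equation \eqref{eq:main} also shows that $c_\lambda=0$ when $\ell(\lambda)>b+1$, so the denominators of $F$ are prime to $q$. Since $\ps_q\equiv \ps_1^q\pmod{q\Lambda}$, we get $x\equiv b^{q-2}\binom bp\pmod q$ from \eqref{eq:park}. Hence $px\equiv\binom{b-1}{p-1}\pmod q$. Both sides lie in $[0,q)$, so they are equal. But $\binom{b-1}{p-1}$ is prime to $p$.
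\end{proof}

\section{The construction of nonnegative solutions}\label{sec:construction}

We first show that only partitions with few parts matter.

\begin{lemma}\label{lem:completion}
Assume that either $L=2$ and $b\geq N^{3/2}$, or $L=\lceil\log_2N\rceil$ and $b\geq3N$. Suppose some solution has $F[\lambda]\geq0$ for all $\lambda$ of length at most $L$ and all pointed $\lambda$ of length $L+1$. Then $\PF_{a,b}$ extends to $S_N$.
\end{lemma}
\begin{proof}
In both cases the integer $b$ is at least $2N-1$. We claim that
\begin{align}\label{eq:room}
\ell\cdot\ell!\,(N/\ell)^\ell\leq(b-1)_{\ell-1}\qquad\text{for }L<\ell\leq N/2 .
\end{align}
The left side is at most $(2/\ell)N^\ell$. In the first case $N\geq6$, so $(b-1)(b-2)\geq\frac23b^2\geq\frac23N^3$, and the remaining factors on the right are at least $N$. In the second case the right side is at least $(2N)^{\ell-1}\geq N^\ell$.

Now let $\ell>L$, and assume that $F[\lambda]\geq0$ for all $\lambda$ of length less than $\ell$ and all pointed $\lambda$ of length $\ell$. By \eqref{eq:main}, the latter values are at most $(b-1)_{\ell-2}\leq(b-1)_{\ell-1}/\ell$. If $\lambda$ has length $\ell$ and is not pointed, then $\ell\leq N/2$ and $D\ps_\lambda=0$. Adding $\ps_\lambda$ to $F$ raises $F[\lambda]$ by $z_\lambda$ and changes no other value in length at most $\ell$. So we can arrange that $0\leq F[\lambda]<z_\lambda\leq\ell!\,(N/\ell)^\ell$.

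By \eqref{eq:room}, all values in length $\ell$ now lie between $0$ and $(b-1)_{\ell-1}/\ell$. Then \eqref{eq:main} makes the pointed values in length $\ell+1$ nonnegative. Induction and Lemma~\ref{lem:criterion} finish the proof.
\end{proof}

Next we need a solution to start from. Let $n_q(\lambda)$ be the number of parts of $\lambda$ that are powers of the prime $q$. Call $\lambda\vdash N$ \emph{special} if it consists of $\ell\geq2$ copies of a prime $p\mid b$ with $p>\sqrt N$. There is at most one special partition, and its prime is odd.

\begin{lemma}\label{lem:start}
There is a solution $F$ with $\chi_F$ integer-valued and the following properties. If $\lambda$ has $\ell\geq2$ parts and is neither pointed nor special, then modulo $q^{n_q(\lambda)}$ we have
\[
\chi_F(\lambda)\equiv\begin{cases}b^{\ell-2}&\text{for primes }q\nmid b,\\ 0&\text{for odd primes }q\mid b.\end{cases}
\]
If $\lambda$ is special, with $\ell$ parts equal to $p$, then $\chi_F(\lambda)\equiv p^{\ell-1}\pmod{p^\ell}$.
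\end{lemma}
\begin{proof}
The map $D$ sends the degree $N$ part of $\Lambda$ onto the degree $a$ part. Indeed, $Dh_{\mu^{(1)}}$ is $h_\mu$ plus terms with a larger first part, where $\mu_1$ is the largest part of $\mu$. If there is no special partition, take any solution $F\in\Lambda$. If there is one, take a solution $F=Z+sh_1^N/p$ with $Z\in\Lambda$, where the integer $s$ is to be chosen. This is possible for every $s$ since $p\mid N$.

Given $\lambda$ and $q$, let $I$ index the parts that are powers of $q$, and set
\[
G\coloneqq\prod_{i\in I}(\ps_{\lambda_i}-\ps_1^{\lambda_i})\prod_{i\notin I}\ps_{\lambda_i}\in q^{|I|}\Lambda .
\]
Every term of the expansion except $\ps_\lambda$ is pointed, so
\[
\langle F,G\rangle=\chi_F(\lambda)-b^{\ell-2}\Big(1-\prod_{i\in I}(1-b^{\lambda_i-1})\Big).
\]
If $q\nmid b$, the last product is divisible by $q^{|I|}$. If $q\mid b$ is odd, then $\lambda_i\geq3$ for $i\in I$, and the whole subtracted term is divisible by $b^\ell$. It thus remains to find $\langle F,G\rangle$ modulo $q^{|I|}$.

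Elements of $\Lambda$ contribute $0$. The pairing $\langle h_1^N/p,G\rangle$ vanishes unless $|I|=\ell$, in which case it equals $\pm N!/p$. For $q\neq p$ this is divisible by $q^\ell$. For $q=p$ the partition $\lambda$ is special, and $N!/p$ has $p$-adic valuation exactly $\ell-1$. A suitable choice of $s$ now gives the last claim.
\end{proof}

\subsection{The range \texorpdfstring{$b\geq N^{3/2}$}{b at least N to the 3/2}}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}(iii)]
Start with $F$ from Lemma~\ref{lem:start}. For $2\leq k\leq N-2$, let $x_k$ be the least positive integer congruent to $\chi_F(k,N-k)$ modulo $\pi(k)\pi(N-k)$. Put $x_1=x_a=1$.

For $k<N/2$, adding $u_ku_{N-k}$ raises $\chi_F(k,N-k)$ by $\pi(k)\pi(N-k)$ and changes no other value of $\chi_F$ in length at most $2$. For $k=N/2$ the same is true of $u_k^2/2$, which lies in $\cL$ because $g(\nu\cup\nu)$ is even. Using also $\ps_N/N$, we arrange that $\chi_F(N)=1$ and $\chi_F(k,N-k)=x_k$ for all $k$. By \eqref{eq:coarse} and \eqref{eq:main},
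\[
F[N]=1,\qquad F[k,N-k]=x_k-1,\qquad F[k,a-k,1]=b+1-x_k-x_{k+1}.
\]
By Lemma~\ref{lem:completion}, it suffices to prove that $x_k+x_{k+1}\leq b+1$ for $1\leq k<a$.

\medskip

Suppose $a$ is even, so that $N$ and $b$ are odd. Exactly one of $k$ and $N-k$ is odd. If it is a power of a prime $p\mid b$ then $x_k=p$, and otherwise $x_k=1$. So $x_k+x_{k+1}\leq 2a\leq b$.

Suppose $a$ is odd. We may assume $a\geq3$, so $b\geq2N\geq8$. For even $k$ we have $x_k\leq4$, and $x_k=1$ unless $b$ is even and $k$ or $N-k$ is a power of $2$. For odd $k$, Lemma~\ref{lem:start} leaves three possibilities.
\begin{itemize}
\item The partition $(k,N-k)$ is critical. Then $x_k$ is its weight, which is at most $b$ and is a multiple of an odd prime factor of $b$.
\item Both parts are powers of one prime $p\leq\sqrt N$ dividing $b$. Then $x_k=p^2\leq N$.
\item In all other cases, including the special one, $x_k$ is an odd divisor of $b$.
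\end{itemize}
So for odd $k$ either $x_k\leq b-3$, which suffices, or $x_k=b$. In the latter case $b$ is odd or $(k,N-k)$ is critical of weight $b$. The hypothesis then gives $x_{k-1}=x_{k+1}=1$.
\end{proof}

\begin{example}
Let $(a,b)=(11,49)$, a pair not covered by Theorem~\ref{thm:primes}. The only critical partition of order $1$ is $(7,5)$, which has weight $21$. Hence $\PF_{11,49}$ extends to $S_{12}$.
\end{example}

\subsection{The range \texorpdfstring{$b\geq a(\log a)^2$}{b at least a log squared a}}

Here we keep the hypotheses of Theorem~\ref{thm:main}(ii). Put $L\coloneqq\lceil\log_2N\rceil$ and $t\coloneqq b/N$, so that $t\geq L^2/3$ for large $a$. All asymptotic estimates are for $a\to\infty$, uniformly in $b$ and in the partitions involved.

Let $k\geq2$. If $k$ has a prime factor at most $L$, let $\kappa(k)$ be its least prime factor and put $v_k\coloneqq h_{k/\kappa(k)}[\ps_{\kappa(k)}]$. Otherwise put $\kappa(k)\coloneqq\pi(k)$ and $v_k\coloneqq u_k$. For a partition $\lambda\vdash N$ that is not pointed and has $2\leq\ell\leq L$ parts, set
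\[
K(\lambda)\coloneqq\prod_i\kappa(\lambda_i),\qquad v_\lambda\coloneqq\prod_iv_{\lambda_i}=K(\lambda)h_\lambda+\text{terms of greater length}.
\]
Call $\lambda$ \emph{rigid} if $K(\lambda)>LN^{\ell-1}$, and \emph{loose} otherwise. In a rigid partition, every part is a power of a prime greater than $L$, and so is odd. Moreover, at most one part is a power of a prime at most $\sqrt N$.

The next lemma lets us adjust rigid and loose partitions separately.

\begin{lemma}\label{lem:separate}
If $\lambda$ is loose, then $\chi_{v_\lambda}$ vanishes on all rigid partitions. If $\lambda$ is rigid, there is $y_\lambda\in\Lambda\cap\ker D$ whose character is $K(\lambda)$ at $\lambda$ and $0$ at all other rigid partitions.
\end{lemma}
\begin{proof}
The character of a product at $\rho$ is a sum over the ways to distribute the parts of $\rho$ among the factors. Let $\rho$ be rigid and $\lambda$ loose. Since $\rho\neq\lambda$, in every distribution some factor $v_k$ receives $j\geq2$ parts. Its contribution vanishes unless these parts share a prime factor $d$. By rigidity they then all equal $d$, and $d>L$. But now $k=jd$ has a prime factor at most $L$, so $\chi_{v_k}$ is supported on partitions whose parts are multiples of $\kappa(k)\leq L$. The contribution vanishes in this case too.

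For rigid $\lambda$, let $s_q$ be the sum of its parts that are powers of $q$, and put $y_\lambda\coloneqq\prod_qh_{s_q/q}[\ps_q]$. A nonzero contribution at a rigid $\rho$ must give the factor indexed by $q$ exactly the parts that are powers of $q$. If $q>\sqrt N$ these all equal $q$, and otherwise there is at most one of them. So $\rho=\lambda$, and the contribution is $\prod_qq^{n_q(\lambda)}=K(\lambda)$.
\end{proof}

Take $F$ from Lemma~\ref{lem:start}. For rigid $\lambda$ of length $\ell$, let $\tau(\lambda)$ be the least integer congruent to $\chi_F(\lambda)$ modulo $K(\lambda)$ that is at least $0$ if $\ell=2$, and at least $b^{\ell-2}$ if $\ell\geq3$. Call a rigid $\lambda$ \emph{heavy} if it is critical of order $m=\ell-1$ and $p^mq>b^m/4$.

\begin{lemma}\label{lem:target}
If $\lambda$ is heavy, then $\tau(\lambda)\leq b^m-p^m$. For any other rigid $\lambda$ we have $\tau(\lambda)\leq b^{\ell-1}/2$.
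\end{lemma}
\begin{proof}
If $\lambda$ is heavy, then $\wt(\lambda)\geq p^m>b^m/(4N)\geq b^{m-1}$, so $\tau(\lambda)=\wt(\lambda)$. This is a multiple of $p^m$, and it is less than $b^m$ by hypothesis.

If $K(\lambda)\leq b^{\ell-1}/4$, then $\tau(\lambda)<b^{\ell-2}+K(\lambda)\leq b^{\ell-1}/2$. So assume that $K(\lambda)>b^{\ell-1}/4$ and that $\lambda$ is not critical. There are three cases.
\begin{itemize}
\item We have $n_p(\lambda)\leq\ell-2$ for all $p\mid b$. Then $\chi_F(\lambda)\equiv b^{\ell-2}$ modulo $K(\lambda)$, so $\tau(\lambda)\leq b^{\ell-2}$.
\item We have $n_p(\lambda)=\ell-1$ for some $p\mid b$, and the remaining part is a power of another prime factor of $b$. Then $K(\lambda)\leq bN^{\ell-2}$. This forces $\ell=2$, and then $\tau(\lambda)=0$.
\item We have $n_p(\lambda)=\ell$ for some $p\mid b$. Then $\lambda$ is special and $p^{\ell-1}=K(\lambda)/p>b^{\ell-2}$. So $\tau(\lambda)=p^{\ell-1}\leq N^{\ell-1}$.\qedhere
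\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Add multiples of the $y_\lambda$ so that $\chi_F(\lambda)=\tau(\lambda)$ for all rigid $\lambda$. Add a multiple of $\ps_N/N$ so that $F[N]=\chi_F(N)=0$. Finally, going through the loose partitions in order of increasing length, add multiples of the $v_\lambda$ so that
\begin{align}\label{eq:loose}
0\leq F[\lambda]<\ell!\,K(\lambda)\leq2(3/L)^{\ell-1}b^{\ell-1}\qquad\text{for loose $\lambda$ of length $\ell$}.
\end{align}
The last inequality uses $\ell!\leq2L^{\ell-2}$. By Lemma~\ref{lem:separate}, this step does not disturb the earlier ones. We now check the hypothesis of Lemma~\ref{lem:completion}.

\medskip

First we show, by induction on length, that $0\leq F[\lambda]\leq\tau(\lambda)$ for rigid $\lambda$. For $\ell=2$ we have $F[\lambda]=\tau(\lambda)$. For $\ell\geq3$ we bound the other terms in \eqref{eq:coarse}, none of which is pointed. Those of length $\ell-1$ have an even part and so are loose. By \eqref{eq:loose} their sum is at most $\ell^2(3/L)^{\ell-2}b^{\ell-2}=o(b^{\ell-2})$. For $j\geq2$ there are at most $L^{2j}$ terms of length $\ell-j$, each between $0$ and $b^{\ell-j-1}$. These also sum to $o(b^{\ell-2})$. Since $\tau(\lambda)\geq b^{\ell-2}$, the claim follows.

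\medskip

It remains to show that $F[\mu,1]\geq0$ for $\mu\vdash a$ of length $\ell\leq L$. We again induct on $\ell$, starting from $F[a,1]=1$. For $\ell\geq2$, equation \eqref{eq:main} shows that it is enough to prove
\begin{align}\label{eq:goal}
\sum_iF[\mu^{(i)}]\leq b^{\ell-1}-\ell^2b^{\ell-2}.
\end{align}
The pointed terms are at most $b^{\ell-2}$ each, by induction and \eqref{eq:main}. The loose terms sum to $o(b^{\ell-1})$ by \eqref{eq:loose}. There is at most one index $i$ for which all parts of $\mu^{(i)}$ are odd, so at most one term is rigid. Hence \eqref{eq:goal} follows from Lemma~\ref{lem:target}, unless that term is heavy.

Suppose then that $\lambda=\mu^{(i)}$ is heavy, of order $m=\ell-1$. Its term is at most $b^m-p^m$. We show that $\ell^2b^{m-1}$ and the sum of the other terms are both $o(p^m)$. Since $mp\leq N$, we have
\[
(tm)^m\leq(b/p)^m<4N .
\]
Hence $m=O(L/\log L)$. In particular $m^2\leq t$, which gives $m^m\leq(4N)^{1/3}$. We also get $\ell^2b^{m-1}/p^m<4\ell^2/t=o(1)$.

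Each of the other $m$ terms comes from $\lambda$ by lowering one part by $1$ and raising another by $1$. The result is not pointed and has two even parts, so it is loose. Its value of $K$ is $4p^{m-1}$ or $4p^{m-2}q$, and the latter occurs only if $m\geq2$. We apply \eqref{eq:loose}, together with $p>b/(4N)^{1/m}$. For $m=1$, the sum of these terms divided by $p^m$ is at most $8/p\leq32/t$. For $m\geq2$ it is at most
\[
4m\,\ell!\,\frac{N}{p^2}\leq 16\,m\,\ell!\,\frac{N^{2/m-1}}{t^2}.
\]
This is $O(t^{-2})$ for $m=2,3$. For $m\geq4$ it is $O(L^2N^{-1/6})$, because $m\,\ell!\leq L^2m^m$. So \eqref{eq:goal} holds, and the proof is complete.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
A critical partition of order $1$ has weight less than $pq\leq N^2/4$, and $N^2/4\geq N^{3/2}$ for $N\geq16$. So the first claim follows from Theorem~\ref{thm:main}(iii).

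\medskip

For the second claim, let $q$ be a large prime, and write $\bar p\in(0,q)$ for the inverse of $p$ modulo $q$. Fouvry and Michel \cite[Th\'eor\`eme 1.1]{FM98} give $\delta>0$ such that, for each fixed integer $h\neq0$, the sum of $\exp(2\pi i h\bar p/q)$ over the primes $p\leq x$ is $O(q^{1-\delta})$ uniformly in $x<q$. Fix a small $\eta>0$. By the prime number theorem and Weyl's criterion, there is a prime $p$ such that both $p$ and $\bar p$ lie in $((1-\eta)q,q)$. Choose a prime $s\in((1-2\eta)q,(1-\eta)q)$, and set $a=p+q-1$ and $b=ps$. As $a$ is odd and $s<p<a<3s$, the numbers $a$ and $b$ are coprime. The partition $(p,q)$ is critical with weight $p\bar p>b$, so there is no extension. Yet $b\geq(1-3\eta)N^2/4$.

\medskip

For the last claim, fix a prime $p>k^2$ and take a large prime $q$ with $kq\equiv k-1\pmod p$. Set $a=p+q-1$ and $b=ka+1$. Then $p\mid b$ and $q\nmid b$, so $(p,q)$ is critical. Write its weight as $1+sq$. Then $p$ divides $k+s(k-1)$, which forces $s>k$. So the weight exceeds $b$ once $q$ is large.
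\end{proof}

We close with two remarks.

\begin{remark}
Our classification of the pairs $(a,b)$ is not complete. For $b<(a+1)^{3/2}$, Theorem~\ref{thm:main} does not settle the case in which a critical partition has weight exactly $b^m$ and none has larger weight; such an equality requires $b\equiv1\pmod q$. For $b<a(\log a)^2$, the only extensions we construct are those of Theorem~\ref{thm:primes}, apart from the small values of $a$ to which Theorem~\ref{thm:main}(iii) applies.
\end{remark}

\begin{remark}
The obstructions above concern $S_a$-sets. They do not rule out a representation of a larger symmetric group whose restriction is only linearly isomorphic to the parking space. Our constructions do give linear extensions. For example, $\PF_{11,8}\cong(\PF_{11,2})^3$ extends to $S_{12}$ by Theorem~\ref{thm:primes}. This appears to disagree with a statement made without proof in \cite[Remark 1.3]{ADLM26}.
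\end{remark}

\end{document}
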